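# Modular vector fields on enhanced Calabi–Yau threefolds are shears

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Alim, Movasati, Scheidegger and Yau on the existence and uniqueness of modular vector fields on the moduli space of enhanced Calabi–Yau threefolds. A point of this space is a threefold together with a symplectic basis $(\alpha,\beta)$ of $H^3$ adapted to the Hodge filtration. By the implicit function theorem, the half $\beta$ of the basis is by itself a local chart. In this chart the modular vector fields generate the commuting linear shears $\beta^k\mapsto\beta^k+s\beta^0$. The rest of the theorem follows by differentiation.

## 1. The theorem

A *Calabi–Yau threefold* is a smooth projective threefold $X$ with trivial canonical bundle and $H^1(X,\mathcal O_X)=0$. The space $H^3_{\rm dR}(X)$ has dimension $2h+2$, where $h=h^{2,1}(X)$. It carries the Hodge filtration $F^\bullet$ and the symplectic intersection form $\langle\,,\rangle$. Throughout,
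$$i,j,k,l\in\{1,\dots,h\},\qquad I,J\in\{0,\dots,h\}.$$

An *enhancement* of $X$ is a basis
$$\omega=(\alpha_0,\ \alpha_1,\dots,\alpha_h,\ \beta^1,\dots,\beta^h,\ \beta^0)^{\rm tr}$$
of $H^3_{\rm dR}(X)$ whose first $1$, $h+1$ and $2h+1$ elements span $F^3$, $F^2$ and $F^1$ respectively, and whose Gram matrix is
$$\Phi=\begin{pmatrix}0&0&0&-1\\0&0&1_h&0\\0&-1_h&0&0\\1&0&0&0\end{pmatrix}.$$
Up to antisymmetry, the only nonzero pairings are thus $\langle\alpha_0,\beta^0\rangle=-1$ and $\langle\alpha_i,\beta^i\rangle=1$.

Let $\mathsf G$ be the group of block upper triangular matrices $g$ with $g^{\rm tr}\Phi g=\Phi$. It acts simply transitively on the enhancements of $X$ by $\omega\mapsto g^{\rm tr}\omega$.

As in [AMSY], the moduli space $\mathsf T$ of pairs $(X,\omega)$ is taken in either of two senses.

* **Analytic case.** $\mathsf T=\mathsf T_U$ is the space of all enhancements of the fibres of a local universal (Kuranishi) family $(X_z)_{z\in U}$. Functions and vector fields are holomorphic.
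* **Algebraic case.** $\mathsf T$ is a moduli variety with a universal family, defined over a field $K\subset\mathbb C$, for example $\overline{\mathbb Q}$. Its existence is a hypothesis, as it is in [AMSY]. Functions and vector fields are regular, and they and the elements of ${\rm Lie}(\mathsf G)$ are defined over $K$.

Let $\nabla$ be the Gauss–Manin connection on the bundle $\mathcal H$ over $\mathsf T$ with fibres $H^3_{\rm dR}(X)$. The $\alpha_I$ and $\beta^I$ are tautological sections of $\mathcal H$.

**Theorem** ([AMSY, Theorem 1]). *In both cases the following hold.*

1. *There are unique vector fields $R_1,\dots,R_h$ and unique functions $C_{kij}$ on $\mathsf T$ such that*
$$\nabla_{R_k}\alpha_0=\alpha_k,\qquad \nabla_{R_k}\alpha_i=\sum_jC_{kij}\,\beta^j, \tag{1}$$
$$\nabla_{R_k}\beta^i=\delta^i_k\,\beta^0,\qquad \nabla_{R_k}\beta^0=0. \tag{2}$$
*The $C_{kij}$ are symmetric in all three indices, and $R_lC_{kij}=R_kC_{lij}$.*

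2. *For every $\mathfrak g\in{\rm Lie}(\mathsf G)$ there is a unique vector field $R_{\mathfrak g}$ on $\mathsf T$ with $\nabla_{R_{\mathfrak g}}\omega=\mathfrak g^{\rm tr}\omega$.*

Equations (1) and (2) are the four block rows of the matrix equation in [AMSY].

## 2. Previous work and what is new

**Previous proofs.** The proof in [AMSY] goes through special geometry. It uses the Kähler potential, the non-holomorphic propagators and their holomorphic limits, and the differential ring of Yamaguchi–Yau [YY] and Alim–Länge [AL]. The vector fields are obtained from an explicit change of basis involving the inverse of a matrix of Yukawa couplings. The authors suppress a considerable amount of computation. They also note, at the end of their §4.2, that in the algebraic case their argument does not show that the fields are regular everywhere.

Alim [Al] derives the theorem, along with analogues in dimensions one and two, from the $tt^*$ equations and the same differential rings. One-parameter families have been treated by explicit computation with the Picard–Fuchs equation by Movasati [Mo15] and Nikdelan [Ni]. Espreafico [Es] has recently treated a relative version for the mirror quintic. For abelian varieties, Fonseca [Fo] gave a conceptual algebraic construction of the analogous fields. He describes the tangent bundle of the space of symplectic Hodge bases through the Gauss–Manin connection and the Kodaira–Spencer map.

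**What is new.** The new point is the Lemma in §4, together with the resulting description of the $R_k$ as linear shears. The Lemma says that $\beta$ alone is a chart on $\mathsf T$, so that locally it determines both $\alpha$ and the threefold. Existence, uniqueness and commutativity of the $R_k$ then need no computation.

The proof uses no metric, prepotential, differential ring or Picard–Fuchs equation, and no coordinates on $\mathsf G$. It also shows that:

* equations (2) alone determine $R_k$;
* no nondegeneracy of the Yukawa coupling is needed;
* in the algebraic case, the vector fields and the $C_{kij}$ are regular on all of $\mathsf T$.

**Borrowed ideas.** That half of the periods of the holomorphic three-form are coordinates on the space of pairs $(X,\alpha_0)$ goes back to Bryant and Griffiths [BG]. The Lemma is a version of this in which the Lagrangian frame defining the periods is also allowed to move. Characterizing vector fields by their effect on the tautological basis is in the spirit of [Fo]. That the identities for $C_{kij}$ follow from flatness, once the $R_k$ are known to exist, is observed in [AMSY, §4.5].

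The $R_{\mathfrak g}$ are the usual fundamental vector fields of the $\mathsf G$-action, and I claim no novelty for their construction. The general framework is developed in Movasati's book [Mo22], whose text I have not been able to compare with this note. None of the results in this section is used below.

## 3. Classical input

We use only the following standard facts. Let $U$ be a small open subset of the base of a Kuranishi family of Calabi–Yau threefolds. By the Bogomolov–Tian–Todorov theorem [Ti, To], $U$ is smooth, with coordinates $z=(z^1,\dots,z^h)$.

Parallel transport identifies all the spaces $H^3(X_z,\mathbb C)$ with one symplectic vector space $V$. Sections of $\mathcal H$ over $\mathsf T_U$ become $V$-valued functions, and $\nabla_R$ becomes the ordinary derivative along $R$. The subspaces $F_z^p\subset V$ vary holomorphically. If $\Omega(z)$ is a holomorphic generator of $F^3_z$, then:

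**(H1)** $F^2_z$ is Lagrangian, and $F^1_z=(F^3_z)^\perp$.

**(H2)** $\Omega,\partial_1\Omega,\dots,\partial_h\Omega$ is a basis of $F^2_z$.

Fact (H1) is the first Hodge–Riemann relation. Fact (H2) follows from Griffiths' formula for the derivative of the period map [Vo, Chapter 10]. By that formula, $\partial_j\Omega$ lies in $F^2$, and its class in $F^2/F^3=H^1(X_z,\Omega^2_{X_z})$ is the contraction of $\Omega$ with the Kodaira–Spencer class of $\partial_j$. The Kodaira–Spencer map of a Kuranishi family is bijective, and contraction with $\Omega$ is an isomorphism from the tangent sheaf onto $\Omega^2_{X_z}$.

## 4. Proof in the analytic case

Let $B$ be the set of *Lagrangian frames* in $V$, that is, of bases $b=(b^0,\dots,b^h)$ of Lagrangian subspaces. It is a complex submanifold of $V^{h+1}$, being an orbit of ${\rm Sp}(V)$.

**Lemma.** *For $U$ as in §3, the map $\beta=(\beta^0,\dots,\beta^h):\mathsf T_U\to B$ is a local biholomorphism.*

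*Proof.* A pair $(z,b)\in U\times B$ that comes from an enhancement satisfies
$$V=F^2_z\oplus{\rm span}(b),\qquad \langle\Omega(z),b^i\rangle=0\quad(i=1,\dots,h). \tag{3}$$

Conversely, assume (3). The two complementary Lagrangian subspaces are dual to each other. So $F^2_z$ has exactly one basis $\alpha_0,\dots,\alpha_h$ whose pairings with $b$ are those prescribed by $\Phi$, and this basis depends holomorphically on $(z,b)$. The equations in (3) say that $\Omega$ is a multiple of $\alpha_0$. Hence $\alpha_0$ spans $F^3_z$, and by (H1) the $\alpha_I$ and $b^i$ span $\alpha_0^\perp=F^1_z$. We have obtained an enhancement.

Thus $\mathsf T_U$ is identified with the zero set of the $h$ functions $\langle\Omega(z),b^i\rangle$ in an open subset of $U\times B$. Their Jacobian matrix with respect to $z$ is $\big(\langle\partial_j\Omega,b^i\rangle\big)$. At a point of $\mathsf T_U$, this matrix expresses the classes of the $\partial_j\Omega$ in the basis $\alpha_1,\dots,\alpha_h$ of $F^2_z/F^3_z$, so it is invertible by (H2). By the implicit function theorem, the zero set is locally the graph of a holomorphic function $z=z(b)$. ∎

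We now prove the Theorem.

**Uniqueness.** By the Lemma, a vector field $R$ on any open subset of $\mathsf T$ is determined by the sections $\nabla_R\beta^I$. These are prescribed for $R_k$ by (2), and for $R_{\mathfrak g}$ by its defining equation. Equation (1) then forces
$$C_{kij}=\langle\alpha_j,\nabla_{R_k}\alpha_i\rangle. \tag{4}$$
In particular, local solutions glue. We may therefore take $U$ as in §3 and write $R$ in place of $\nabla_R$.

**The vector fields.** The generator of the flow $(z,\omega)\mapsto(z,e^{s\mathfrak g^{\rm tr}}\omega)$ on $\mathsf T_U$ satisfies $R_{\mathfrak g}\omega=\mathfrak g^{\rm tr}\omega$. This proves part 2.

For each $k$, consider the shear that replaces $b^k$ by $b^k+sb^0$ and fixes the other vectors of $b$. It does not change ${\rm span}(b)$, so it is a flow on $B$. These $h$ flows commute. Pulling their generators back by the local biholomorphism $\beta$ gives commuting vector fields $R_1,\dots,R_h$ on $\mathsf T_U$ that satisfy (2).

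**Equations (1).** The pairings $\langle\alpha_I,\beta^J\rangle$ are constant, so (2) gives
$$\langle R_k\alpha_I,\beta^J\rangle=-\langle\alpha_I,R_k\beta^J\rangle=\begin{cases}1&\text{if }(I,J)=(0,k),\\0&\text{otherwise.}\end{cases} \tag{5}$$

Since $\alpha_0$ is a function times $\Omega$, the vector $R_k\alpha_0$ lies in $F^2$ by (H2). By (5), it has the same pairings with the $\beta^J$ as $\alpha_k$. Hence $R_k\alpha_0=\alpha_k$.

By (5), the vector $R_k\alpha_i$ is orthogonal to every $\beta^J$. It is also orthogonal to $\alpha_0$, because
$$\langle R_k\alpha_i,\alpha_0\rangle=-\langle\alpha_i,R_k\alpha_0\rangle=-\langle\alpha_i,\alpha_k\rangle=0.$$
Hence it is a linear combination $\sum_jC_{kij}\beta^j$ of $\beta^1,\dots,\beta^h$.

**The identities for $C$.** By (1) and (2),
$$R_lR_kR_i\,\alpha_0=C_{kil}\,\beta^0+\sum_j(R_lC_{kij})\,\beta^j .$$
The left side is symmetric in $l,k,i$, because the fields commute. The coefficient of $\beta^0$ shows that $C_{kil}$ is totally symmetric. The coefficient of $\beta^j$ shows that $R_lC_{kij}=R_kC_{lij}$. ∎

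## 5. Proof in the algebraic case

By universality, the analytic space $\mathsf T(\mathbb C)$, with its family and basis, is locally isomorphic to open subsets of spaces $\mathsf T_U$. This standard identification is also used in [AMSY, §4.2], and we recall the reason for it below. In particular, $\mathsf T$ is smooth. The algebraic Gauss–Manin connection [KO] induces the analytic one.

By §4, the Theorem has a unique holomorphic solution on $\mathsf T(\mathbb C)$. It remains to show that this solution is regular and defined over $K$.

Let $\Theta_{\mathsf T}$ be the tangent bundle, and consider the morphism of algebraic vector bundles over $K$
$$D:\Theta_{\mathsf T}\to\mathcal H^{\oplus(h+1)},\qquad D(R)=(\nabla_R\beta^0,\dots,\nabla_R\beta^h).$$
By the Lemma, $D$ is injective on the fibre at every complex point. So Zariski-locally some maximal minor of $D$ is invertible, and $D$ has a regular left inverse $L$ defined over $K$.

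If $R$ is $R_k$ or $R_{\mathfrak g}$, each component of $D(R)$ is a constant $K$-linear combination of the $\alpha_I$ and $\beta^I$. Hence $R=L(D(R))$ is regular and defined over $K$. By (4), so is $C_{kij}$. ∎

*Note on the local identification.* Let $t=(X,\omega)\in\mathsf T(\mathbb C)$, and let $U$ be the Kuranishi space of $X$. Completeness of the Kuranishi family gives a map of germs $f:(\mathsf T(\mathbb C),t)\to(\mathsf T_U,t)$. Infinitesimal deformations of $X$ are projective, since $H^2(X,\mathcal O_X)=0$. So the universal property of $\mathsf T$ gives a map $f'$ of formal neighbourhoods in the opposite direction. Both maps respect the family and the basis. Then $f'f={\rm id}$ by universality, and $ff'={\rm id}$ by the Lemma, because $\beta\circ ff'=\beta$. Thus $f$ is an isomorphism on completed local rings, and hence an isomorphism of germs.

## 6. Two consequences

**The fields form a frame.** The group $\mathsf G$ acts simply transitively on the fibres of $\mathsf T_U\to U$. So the $R_{\mathfrak g}$, for $\mathfrak g$ in a basis of ${\rm Lie}(\mathsf G)$, form a basis of each vertical tangent space. They satisfy $\nabla_{R_{\mathfrak g}}\alpha_0\in F^3$, whereas the $\nabla_{R_k}\alpha_0=\alpha_k$ are independent modulo $F^3$. Together with $R_1,\dots,R_h$, they therefore form a basis of the tangent space at every point of $\mathsf T$.

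**Special coordinates are the shear parameters.** On a local integral manifold of $R_1,\dots,R_h$ we have $\beta^0=b^0$ and $\beta^k=b^k+t^kb^0$ for a fixed frame $b$, and $R_k=\partial/\partial t^k$. The conditions $\langle\Omega,\beta^k\rangle=0$ and $\langle\alpha_0,\beta^0\rangle=-1$ become
$$t^k=-\frac{\langle\Omega,b^k\rangle}{\langle\Omega,b^0\rangle},\qquad \alpha_0=-\frac{\Omega}{\langle\Omega,b^0\rangle}.$$
These are the special coordinates and the normalized three-form from which the proof in [AMSY] starts.
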